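# Gauge-invariant ideals of C\*-algebras of Boolean dynamical systems: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlsen and Kang classified the gauge-invariant ideals of the C\*-algebra of a relative generalized Boolean dynamical system, using Katsura's theory of relative Cuntz–Pimsner algebras. We prove their theorem in full generality directly from the defining relations. The proof rests on one recursive norm formula and one explicit representation. The description of the quotients and the gauge-invariant uniqueness theorem follow.

## 1. The theorem

### Setting

We use the definitions of [CK]. Boolean algebras need not have a unit, ideals of C\*-algebras are closed and two-sided, and nothing is assumed countable.

Fix a Boolean algebra $\mathcal B$ and a set $\mathcal L$. For each $\alpha\in\mathcal L$, fix a Boolean homomorphism $\theta_\alpha:\mathcal B\to\mathcal B$ and an ideal $\mathcal I_\alpha\supseteq\theta_\alpha(\mathcal B)$. For an ideal $H$ of $\mathcal B$, put
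$$\Delta_H(A)=\{\alpha\in\mathcal L:\theta_\alpha A\notin H\},$$
$$\mathcal B_H=\{A\in\mathcal B:\ 0<|\Delta_H(C)|<\infty\text{ for all }C\subseteq A\text{ with }C\notin H\}.$$
When $H=\{\emptyset\}$, write $\Delta(A)$ and $\mathcal B_{\rm reg}$. Fix also an ideal $J\subseteq\mathcal B_{\rm reg}$.

The algebra $\mathcal A=C^*(\mathcal B,\mathcal L,\theta,\mathcal I_\alpha;J)$ is the universal C\*-algebra generated by projections $p_A$ ($A\in\mathcal B$) and partial isometries $s_{\alpha,B}$ ($\alpha\in\mathcal L$, $B\in\mathcal I_\alpha$) subject to:

- **(R1)** $p_\emptyset=0$, $\ p_{A\cap C}=p_Ap_C$, and $p_{A\cup C}=p_A+p_C-p_{A\cap C}$;
- **(R2)** $p_As_{\alpha,B}=s_{\alpha,B}\,p_{\theta_\alpha A}$;
- **(R3)** $s_{\alpha,B}^*s_{\beta,C}=\delta_{\alpha,\beta}\,p_{B\cap C}$;
- **(R4)** $p_A=\sum_{\alpha\in\Delta(A)}s_{\alpha,\theta_\alpha A}s_{\alpha,\theta_\alpha A}^*$ for $A\in J$.

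It exists because the generators have norm at most one in every representation. The gauge action of $\mathbb T$ is given by $\gamma_z(p_A)=p_A$ and $\gamma_z(s_{\alpha,B})=zs_{\alpha,B}$.

Write $e_{\alpha,B}=s_{\alpha,B}s_{\alpha,B}^*$. For every $A\in\mathcal B$ and every finite $F\subseteq\mathcal L$, define the *gap projection*
$$q_{A,F}=p_A-\sum_{\alpha\in F}e_{\alpha,\theta_\alpha A}.$$
In particular, $q_{A,\emptyset}=p_A$.

A pair $(H,S)$ of ideals of $\mathcal B$ is *admissible* if:

- $H$ is hereditary, that is, $\Delta_H(A)=\emptyset$ for all $A\in H$;
- $H$ is $J$-saturated, that is, $A\in J$ and $\Delta_H(A)=\emptyset$ imply $A\in H$;
- $H\cup J\subseteq S\subseteq\mathcal B_H$.

Pairs are ordered by inclusion in both coordinates. For an admissible pair, let $I_{(H,S)}$ be the ideal generated by $\{q_{A,\Delta_H(A)}:A\in S\}$. It is gauge-invariant, since $\gamma$ fixes its generators. Conversely, *the pair of* an ideal $I$ of $\mathcal A$ is
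$$H_I=\{A:p_A\in I\},\qquad S_I=\{A:q_{A,F}\in I\text{ for some finite }F\}.$$

**Theorem** (Carlsen–Kang [CK, Theorem 7.4, Proposition 7.3, Theorem 6.1]).

**(a)** *The map $(H,S)\mapsto I_{(H,S)}$ is a lattice isomorphism from the admissible pairs onto the gauge-invariant ideals of $\mathcal A$. Its inverse is $I\mapsto(H_I,S_I)$.*

**(b)** *For every admissible pair, the assignments $p_A\mapsto p_{[A]}$ and $s_{\alpha,B}\mapsto s_{\alpha,[B]}$ induce an isomorphism*
$$\mathcal A/I_{(H,S)}\cong C^*(\mathcal B/H,\mathcal L,\theta,[\mathcal I_\alpha];[S]),$$
*where brackets denote images in $\mathcal B/H$. Every ideal $I$ contains $I_{(H_I,S_I)}$. The resulting surjection $C^*(\mathcal B/H_I,\mathcal L,\theta,[\mathcal I_\alpha];[S_I])\to\mathcal A/I$ is injective exactly when $I$ is gauge-invariant.*

**(c)** *A homomorphism $\pi$ from $\mathcal A$ to a C\*-algebra is injective if and only if:*

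1. *$\pi(p_A)\ne0$ for all $A\neq\emptyset$;*
2. *$\pi(q_{A,\Delta(A)})\ne0$ for all $A\in\mathcal B_{\rm reg}\setminus J$;*
3. *for each $z\in\mathbb T$ there is an endomorphism $\beta_z$ of $\pi(\mathcal A)$ with $\beta_z\pi=\pi\gamma_z$.*

### Previous proofs

Earlier cases of (a) were proved for graphs [BHRS], for labelled spaces with finiteness conditions [JKP], and for locally finite Boolean dynamical systems [COP].

For the general case, Carlsen and Kang construct a C\*-correspondence, compute its ideal of compactly acting coefficients and its Katsura ideal, and identify $\mathcal A$ with a relative Cuntz–Pimsner algebra. Katsura's uniqueness theorem [Kat, Corollary 11.8] then supplies both (c) and the nonvanishing of the relevant projections. They deduce (a) by applying these facts to quotient systems.

The shortest route I know in the literature replaces Katsura's argument with Kakariadis's short proof [Kak], which Frei [F] also uses in his streamlined classification. This route still needs the identification with a relative Cuntz–Pimsner algebra. It also needs tensor powers of Hilbert modules, approximate units in closed core subalgebras, and an analysis of the Fock representation modulo an ideal of compact operators.

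In related work, de Castro and Kang give groupoid and partial crossed product models [dCK1, dCK2]. Zhang [Z] treats the algebraic analogue through Cuntz–Pimsner rings.

### What is new

The contribution is the proof. It replaces the machinery above by two short arguments.

- Formula (5) computes norms in $\mathcal A/I$ recursively, using only which gap projections lie in $I$. It shows that a gauge-invariant ideal is determined by its pair.
- A splitting of Hilbert spaces realizes each admissible pair as the pair of a kernel. All gap projections are diagonal in this representation, so one reads off which of them vanish.

The only outside inputs are elementary C\*-algebra theory and the Boolean prime ideal theorem. The proof of (a) uses no uniqueness theorem, Hilbert module, groupoid, path space or quotient system.

Several ingredients have precedents. Averaging over the circle is standard; see [aHR]. Lowering word length by compression is the inductive device in [Kak], and computing norms with row matrices is an idea from [KPW]. The local units $e$ in Lemma 2 also appear in [Z]. Lemma 3 adapts the usual construction of Cuntz–Krieger families [R, Chapter 1] to a graph of ultrafilters like the one in [COP].

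## 2. The pair of an ideal

A pair $(H,S)$ of ideals of $\mathcal B$ is admissible if and only if
$$J\subseteq S,\qquad \Delta_H(A)\text{ is finite for all }A\in S,\qquad H=\{A\in S:\Delta_H(A)=\emptyset\}.\tag{1}$$
Indeed, for an admissible pair, $\Delta_H(A)$ is empty when $A\in H$, and is finite and nonempty when $A\in S\setminus H$. Conversely, (1) shows that $H\subseteq S$ and that $H$ is hereditary and $J$-saturated. It also gives $S\subseteq\mathcal B_H$, because $C\subseteq A\in S$ implies $C\in S$.

We need three identities:
$$s_{\alpha,B}\,p_A=s_{\alpha,A\cap B},\qquad p_A\,e_{\alpha,B}=e_{\alpha,B\cap\theta_\alpha A},\qquad p_C\,q_{A,F}=q_{A\cap C,F}.\tag{2}$$
For the first, (R1) and (R3) show that the difference $w$ of the two sides satisfies $w^*w=0$. The second follows from the first and (R2). The third follows from the second.

For fixed $A$, the $e_{\alpha,\theta_\alpha A}$ are therefore subprojections of $p_A$, and they are mutually orthogonal by (R3). So $q_{A,F}$ is a projection, and it decreases as $F$ grows.

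**Lemma 1.** *The pair $(H,S)$ of any ideal $I$ is admissible, and*
$$q_{A,F}\in I\iff A\in S\ \text{ and }\ \Delta_H(A)\subseteq F.\tag{3}$$

*Proof.* The projections $e_{\alpha,\theta_\alpha A}$ and $p_{\theta_\alpha A}$ are the range and source of one partial isometry. Hence $e_{\alpha,\theta_\alpha A}\in I$ exactly when $\alpha\notin\Delta_H(A)$.

Since $e_{\alpha,\theta_\alpha A}\le q_{A,F}$ for $\alpha\notin F$, the forward implication in (3) follows. Conversely, if $A\in S$, then $q_{A,F'}\in I$ for some $F'$, and $F'\supseteq\Delta_H(A)$ by the forward implication. For any other finite $F\supseteq\Delta_H(A)$, the projections $q_{A,F}$ and $q_{A,F'}$ differ only by terms in $I$. This proves (3).

By (2), $H$ and $S$ are closed under intersection with elements of $\mathcal B$. Multiplying $p_{A\cup C}=p_A+p_C-p_{A\cap C}$ by $q_{A\cup C,F}$ gives
$$q_{A\cup C,F}=q_{A,F}+q_{C,F}-q_{A\cap C,F}.$$
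Taking $F=\emptyset$ for $H$, and $F$ large enough for $S$, shows that both are closed under unions. So both are ideals. Finally, (R4) gives $J\subseteq S$, and (3) gives the other two conditions in (1), the last by taking $F=\emptyset$. ∎

## 3. A gauge-invariant ideal is determined by its pair

**Lemma 2.** *Two gauge-invariant ideals $I$ and $I'$ that contain the same gap projections are equal.*

*Proof.* Let $D=\operatorname{span}\{p_A\}$ and $X=\operatorname{span}\{s_{\alpha,B}\}$. A product of subspaces means the linear span of the products, without closure. By (R2), (R3) and (2),
$$DX\subseteq X,\qquad XD=X,\qquad X^*X\subseteq D.$$
So the spaces $X^mD(X^*)^n$, for $m,n\ge0$, span a dense $*$-subalgebra of $\mathcal A$. Put
$$D_0=D,\qquad D_n=D+XD_{n-1}X^*\quad(n\geq1).$$
The same inclusions give $X^*D_nX\subseteq D_{n-1}$ for $n\ge1$. For a matrix $x$ over $\mathcal A$, let $\|x\|_I$ be the norm of its image as a matrix over $\mathcal A/I$.

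**Claim.** *$\|x\|_I=\|x\|_{I'}$ for all $n\geq0$, all $k\geq1$ and all $x\in M_k(D_n)$.*

We use induction on $n$, for all $k$ at once. Finitely many elements of $\mathcal B$ have a common disjoint refinement. So we can write
$$x=\sum_i c_i\otimes p_{A_i}+y,$$
where $c_i\in M_k(\mathbb C)$, the $A_i$ are disjoint, and $y\in M_k(XD_{n-1}X^*)$, with $y=0$ if $n=0$. In the case $n=0$ we have $\|x\|_I=\max\{\|c_i\|:p_{A_i}\notin I\}$, where $\max\emptyset=0$. This is the same for $I'$.

Let $n\ge1$. Write each entry of $y$ as a finite sum of terms $s_{\alpha,B}\,w\,s_{\beta,C}^*$ with $w\in D_{n-1}$. Let $F$ be the set of letters occurring in the outer factors. For $\alpha\in F$, let $B_\alpha\in\mathcal I_\alpha$ be the union of all the sets $\theta_\alpha A_i$ and all the sets that occur with $\alpha$ in an outer factor. Consider the projection
$$e=\sum_{\alpha\in F}e_{\alpha,B_\alpha},$$
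which we let multiply matrices entrywise. By (R3) and (2),
$$eye=y,\qquad ep_{A_i}=p_{A_i}e=p_{A_i}-q_{A_i,F}.$$
Therefore
$$x=\sum_i c_i\otimes q_{A_i,F}+exe,\tag{4}$$
and the projections $q_{A_i,F}$ and $e$ are mutually orthogonal.

Let $v$ be the block row $(1_k\otimes s_{\alpha,B_\alpha})_{\alpha\in F}$. It is a partial isometry with $vv^*=1_k\otimes e$, so $\|exe\|_I=\|v^*xv\|_I$. The block decomposition (4) now gives
$$\boxed{\ \|x\|_I=\max\Big(\max\{\|c_i\|:q_{A_i,F}\notin I\},\ \ \|v^*xv\|_I\Big).\ }\tag{5}$$
The same formula holds for $I'$. The first terms agree by hypothesis. The second terms agree by induction, because $v^*xv$ has entries in $X^*D_nX\subseteq D_{n-1}$. This proves the claim.

Now put $E(a)=\int_{\mathbb T}\gamma_z(a)\,dz$. Since $\gamma_z$ multiplies $X^mD(X^*)^n$ by $z^{m-n}$, the contraction $E$ takes values in the closure of $\bigcup_nD_n$. By the claim, $\|E(a^*a)\|_I=\|E(a^*a)\|_{I'}$ for every $a\in\mathcal A$.

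The image of $E(a^*a)$ in $\mathcal A/I$ is the integral of the continuous positive function $z\mapsto\gamma_z(a)^*\gamma_z(a)+I$. It vanishes exactly when $\gamma_z(a)\in I$ for all $z$. By gauge invariance, this means $a\in I$. The same holds for $I'$, so $I=I'$. ∎

## 4. Every admissible pair occurs

By a *character* we mean a Boolean homomorphism $\mathcal B\to\{0,1\}$, with the zero map allowed. We use the prime ideal theorem in the following standard form.

> If an ideal $N$ of $\mathcal B$ is disjoint from a nonempty set $M\subseteq\mathcal B$ closed under intersection, then some character is $0$ on $N$ and $1$ on $M$.

In particular, $A\in N$ if and only if every character that vanishes on $N$ also vanishes at $A$.

**Lemma 3.** *Every admissible pair $(H,S)$ is the pair of some ideal of $\mathcal A$.*

*Proof.* Let $\Omega$ be the set of characters vanishing on $H$, and let $\Omega_0\subseteq\Omega$ consist of those vanishing on $S$. Since $H$ is hereditary, we can define
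$$f:\Omega_0\sqcup(\mathcal L\times\Omega)\to\Omega,\qquad f(\xi)=\xi,\qquad f(\alpha,\eta)=\eta\circ\theta_\alpha.$$

*The map $f$ is onto.* Let $\xi\in\Omega\setminus\Omega_0$. Among the $A\in S$ with $\xi(A)=1$, choose one for which the finite set $\Delta_H(A)$ has least size. Since $A\notin H$, (1) provides some $\alpha\in\Delta_H(A)$.

If $\xi(C)=1$, minimality gives $\Delta_H(A\cap C)=\Delta_H(A)$, so $\theta_\alpha C\notin H$. The prime ideal theorem thus gives $\eta\in\Omega$ with $\eta(\theta_\alpha C)=1$ whenever $\xi(C)=1$. If instead $\xi(C)=0$, then $\xi(A\setminus C)=1$. So $\eta(\theta_\alpha(A\setminus C))=1$, which forces $\eta(\theta_\alpha C)=0$. Hence $\xi=f(\alpha,\eta)$.

*The representation.* Choose an infinite cardinal $\kappa$ at least as large as the domain of $f$. For each $j$ in that domain, take a Hilbert space $V_j$ of dimension $\kappa$. Put
$$W_\xi=\bigoplus_{f(j)=\xi}V_j,\qquad W=\bigoplus_{\xi\in\Omega}W_\xi.$$
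Because $f$ is onto, every $W_\xi$ has dimension $\kappa$. So for each $\alpha$ we can choose an isometry $T_\alpha$ on $W$ that maps each $W_\eta$ onto $V_{(\alpha,\eta)}$. Let $P_A$ act on $W_\xi$ as the scalar $\xi(A)$.

The $T_\alpha$ have orthogonal ranges, and $T_\alpha W_\eta\subseteq W_{\eta\circ\theta_\alpha}$. Hence
$$T_\alpha^*T_\beta=\delta_{\alpha,\beta}1,\qquad P_AT_\alpha=T_\alpha P_{\theta_\alpha A}.$$
It follows that $p_A\mapsto P_A$, $\ s_{\alpha,B}\mapsto T_\alpha P_B$ respects (R1)–(R3). The corresponding gap projections are
$$Q_{A,F}=P_A\Big(1-\sum_{\alpha\in F}T_\alpha T_\alpha^*\Big).$$
This operator acts as

- $\xi(A)$ on $V_\xi$, for $\xi\in\Omega_0$;
- $\eta(\theta_\alpha A)$ on $V_{(\alpha,\eta)}$, for $\alpha\notin F$;
- $0$ on $V_{(\alpha,\eta)}$, for $\alpha\in F$.

By the prime ideal theorem,
$$Q_{A,F}=0\iff A\in S\ \text{ and }\ \Delta_H(A)\subseteq F.\tag{6}$$
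In particular (R4) holds, since $J\subseteq S$ and $\Delta_H(A)\subseteq\Delta(A)$. We obtain a representation of $\mathcal A$. By (6) and (1), its kernel has pair $(H,S)$. ∎

## 5. Proof of the theorem

**(a)** Let $I$ be any ideal, with pair $(H,S)$. By (3), $I_{(H,S)}\subseteq I$, so the pair of $I_{(H,S)}$ is at most $(H,S)$. It is also at least $(H,S)$: the ideal $I_{(H,S)}$ contains $q_{A,\Delta_H(A)}$ for each $A\in S$, and this projection equals $p_A$ when $A\in H$. Thus $I_{(H,S)}$ has pair $(H,S)$. By Lemma 3, this holds for every admissible pair.

By Lemmas 1 and 2, a gauge-invariant ideal has an admissible pair and is determined by it. The two maps in (a) are therefore mutually inverse.

The map $I\mapsto(H_I,S_I)$ preserves order by definition. Conversely, suppose $(H,S)\le(H',S')$. Each $A\in S$ lies in $S'$ and satisfies $\Delta_{H'}(A)\subseteq\Delta_H(A)$. By (3), $q_{A,\Delta_H(A)}\in I_{(H',S')}$, and hence $I_{(H,S)}\subseteq I_{(H',S')}$. So we have an order isomorphism onto the lattice of gauge-invariant ideals, and hence a lattice isomorphism.

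**(b)** Since $H$ is hereditary, $\theta_\alpha[A]=[\theta_\alpha A]$ is well defined, and $\Delta([A])=\Delta_H(A)$. The condition $S\subseteq\mathcal B_H$ says that $[S]\subseteq(\mathcal B/H)_{\rm reg}$. Let $\mathcal A'$ be the algebra of this quotient system.

The elements $p_{[A]}$ and $s_{\alpha,[B]}$ of $\mathcal A'$ satisfy the original relations (R1)–(R3). Relation (R4) for $\mathcal A'$ says that their gap projections $q_{A,\Delta_H(A)}$ vanish for $A\in S$. This implies the original (R4), because $J\subseteq S$ and $s_{\alpha,[\theta_\alpha A]}=0$ for $\alpha\notin\Delta_H(A)$. So we get a homomorphism $\mathcal A/I_{(H,S)}\to\mathcal A'$.

Conversely, both $w=p_B-p_C$ and $w=s_{\alpha,B}-s_{\alpha,C}$ satisfy $w^*w=p_{(B\setminus C)\cup(C\setminus B)}$. Hence the images of $p_B$ and $s_{\alpha,B}$ in $\mathcal A/I_{(H,S)}$ depend on $B$ only through $[B]$. These images inherit (R1)–(R3), and they satisfy (R4) for the quotient system by the definition of $I_{(H,S)}$. This gives the inverse homomorphism.

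We saw in the proof of (a) that every ideal $I$ contains $I_{(H_I,S_I)}$. By (a), equality holds exactly when $I$ is gauge-invariant. This proves the last assertion of (b).

**(c)** Let $(H,S)$ be the pair of $\ker\pi$. Condition 1 says that $H=\{\emptyset\}$. Given this, Lemma 1 shows that $J\subseteq S\subseteq\mathcal B_{\rm reg}$ and that condition 2 says $S=J$. Condition 3 says that $\ker\pi$ is gauge-invariant.

The pair $(\{\emptyset\},J)$ is admissible because $J\subseteq\mathcal B_{\rm reg}$. By (a), the three conditions together are equivalent to $\ker\pi=I_{(\{\emptyset\},J)}$. This ideal is zero by (R4). ∎
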